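\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=15cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\en}{\mathsf e}
\newcommand{\ch}{\mathsf c}
\newcommand{\n}{\mathbf n}
\newcommand{\1}{\mathbf 1}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\mis}{\operatorname{mis}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\it #2}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Continuum limits of lattice energies with signed potentials and their Wulff shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

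\begin{document}
\maketitle

\begin{abstract}
We determine the continuum limit of the surface energy of a lattice crystal for every pair potential with finite first moment, with no assumption of sign or coercivity. The limit is $-\infty$ if some finite configuration has negative surface energy, and otherwise it is an anisotropic total variation given by a cell formula. This answers a question of Del Nin and Petrache. We then study the Wulff shapes of finitely supported coercive potentials. In the plane they are polygons. In higher dimension they include every centrally symmetric convex body that is semialgebraic over $\Q$, and in particular the round ball.
\end{abstract}

\tableofcontents

\section{Introduction}

In the continuum theory the shape of a crystal minimizes, at fixed volume, an anisotropic perimeter $\int_{\partial^*E}\sigma(\nu_E)\,d\mathcal H^{d-1}$. The minimizer is the {\bf Wulff shape} of $\sigma$, see \cite{Tay,FM}. One would like to know which atomic interactions lead to such a perimeter, and which shapes they produce.

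For attractive pair potentials on a lattice both questions are settled. The $\Gamma$-limit is a perimeter with an explicit density, a result going back to Gelli \cite{Gel}; see also \cite{AG,DP,BCh}. For finite range the Wulff shape is a zonotope \cite{DP,BCh}, and Chambolle and Kreutz \cite{CK} proved that it is still a polytope for periodic attractive interactions.

For interactions of both signs, Alicandro and Gelli \cite{AG} gave a sufficient criterion for the limit to be a surface integral. Braides and Cicalese \cite{BCi} treated systems with finitely many periodic ground states under a coerciveness assumption. Del Nin and Petrache \cite[Section 4.3]{DP} showed that the explicit formula can fail. As their main open problem \cite[Section 5.1]{DP} they asked for a necessary and sufficient condition on a signed potential for their convergence theorem to hold. We give such a condition, and we show that the limit need not be crystalline.

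\subsection{Setting and main results for signed potentials}

After a linear change of variables the lattice is $\Z^d$, $d\ge2$. Let $V:\Z^d\setminus\{0\}\to\R$ satisfy $\sum_v|v||V(v)|<\infty$. The surface energy of a finite set $X\subset\Z^d$ is
\[
\F(X)=-\sum_{x\in X}\sum_{y\notin X}V(y-x).
\]
As in \cite{DP}, we put $E_N(X)=N^{-1/d}(X+[0,1)^d)$. We let $\F_N(E)=\F(X)$ if $E=E_N(X)$ with $\#X=N$, and $\F_N(E)=+\infty$ otherwise. We take $\Gamma$-limits on the space of measurable sets of volume $1$, on which $L^1$ and $L^1_{loc}$ convergence agree.

For $f:\Z^d\to\R$ write $\partial_vf(x)=f(x+v)-f(x)$, $\partial_l=\partial_{e_l}$, and
\[
\en_f(x)=-\frac12\sum_vV(v)|\partial_vf(x)|,\qquad \F(f)=\sum_x\en_f(x),\qquad \Per(f)=\sum_{l=1}^d\|\partial_lf\|_1 .
\]
Then $\F(\1_X)=\F(X)$. We call $V$ {\bf stable} if $\F(X)\ge0$ for all finite $X$, and {\bf coercive} if $\F(X)\ge c\Per(\1_X)$ for some $c>0$ and all finite $X$. With $\ell_\nu(x)=\nu\cdot x$, define
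\begin{equation}\label{cell}
\sigma_V(\nu)=\inf_{\psi}\,\langle\en_{\ell_\nu+\psi}\rangle .
\end{equation}
Here $\psi:\Z^d\to\R$ is periodic under some sublattice of finite index, and $\langle\cdot\rangle$ is the mean value. For attractive interactions a formula of this kind appears in \cite{CK}. The choice $\psi=0$ gives the explicit density $\phi_V(\nu)=-\frac12\sum_vV(v)|v\cdot\nu|$ of \cite{DP}, in its symmetrized form.

When $\sigma=\sigma_V$ is a seminorm we set
\[
\W_V=\{p:\ p\cdot\nu\le\sigma(\nu)\ \ \forall\nu\},\qquad
P_\sigma(E)=\sup\Big\{\int_E\operatorname{div}\xi:\ \xi\in C^1_c(\R^d;\W_V)\Big\}.
\]
If $\sigma$ is a norm, $P_\sigma$ is the usual anisotropic perimeter, equal to $+\infty$ on sets of infinite perimeter. Otherwise $P_\sigma$ is finite on some sets of infinite perimeter, for instance on suitable infinite stacks of slabs. Finally, $w:\Z^d\to\{0,1\}$ is a {\bf ground state} if $\sum_x(\en_u-\en_w)\ge0$ for every $\{0,1\}$-valued $u$ that differs from $w$ at finitely many sites.

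\begin{theorem}[Gamma convergence for signed potentials]\label{main}
The functionals $N^{-\frac{d-1}d}\F_N$ always $\Gamma$-converge.
\begin{itemize}
\item[(i)] If $V$ is not stable, then $\sigma_V$ and the $\Gamma$-limit are identically $-\infty$.
\item[(ii)] If $V$ is stable, then $\sigma_V$ is a seminorm and the $\Gamma$-limit is $P_{\sigma_V}$. Hence the limit is the perimeter of a norm if and only if $\sigma_V(\nu)>0$ for all $\nu\ne0$.
\item[(iii)] We have $\sigma_V=\phi_V$ if and only if the half-space $\{x\cdot\nu<0\}$ is a ground state for every $\nu\in\Z^d\setminus\{0\}$. If $V$ is finitely supported, it suffices to test one such $\nu$ in each open cell of the arrangement $\{v^\perp:V(v)\ne0\}$.
\end{itemize}
\end{theorem}

Thus the conclusion of \cite[Theorem 1.1]{DP} holds exactly when $\phi_V$ is positive on the sphere and half-spaces are ground states. For $V\le0$ the latter is automatic, since a half-space cuts each lattice line at most once.

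In (ii) the energy need not control the perimeter, and the limit sets need not have finite perimeter, so the usual blow-up argument is not available. We obtain the lower bound instead as a first variation of \eqref{cell}. Coercivity enters only through compactness.

\begin{corollary}\label{cor}
Let $V$ be coercive, let $\#X_N=N$, and suppose $\F(X_N)\le\inf_{\#X=N}\F(X)+o(N^{\frac{d-1}d})$. Then suitable translates of $E_N(X_N)$ converge in $L^1$ to $|\W_V|^{-1/d}\W_V$.
\end{corollary}

The condition in (ii) cannot be replaced by a finite test.

\begin{proposition}\label{undec}
Let $d\ge3$. No algorithm decides, given a stable, finitely supported, integer-valued $V$, whether $\sigma_V$ is a norm.
\end{proposition}

\subsection{Which Wulff shapes occur}

A set is semialgebraic over $\Q$ if it is a finite Boolean combination of sets $\{P>0\}$, where the polynomials $P$ have rational coefficients.

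\begin{theorem}[Wulff shapes for finite range]\label{shapes}\leavevmode
\begin{itemize}
\item[(i)] If $d=2$ and $V$ is finitely supported and coercive, then $\W_V$ is a polygon with rational normal directions.
\item[(ii)] Let $d\ge3$. Let $Z\subset\R^d\setminus\{0\}$ be compact, semialgebraic over $\Q$, and span $\R^d$. Let $F$ be a real polynomial that is positive on $Z$. Then
\[
K=\{p\in\R^d:\ |p\cdot\nu|\le F(\nu)\ \ \forall\nu\in Z\}
\]
equals $\W_V$ for some finitely supported coercive $V$.
\end{itemize}
\end{theorem}

Three choices in (ii) are worth recording.
\begin{itemize}
\item With $F=1$ and $Z$ the boundary of the polar body, we get every centrally symmetric convex body that is semialgebraic over $\Q$.
\item With $Z$ finite, we get every centrally symmetric polytope with algebraic normal directions, such as the regular dodecahedron.
\item With $Z$ a large annulus and $F(\nu)=\frac12(1+\nu\cdot M\nu)$, $M$ positive definite, we get every centred ellipsoid.
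\end{itemize}
By Corollary \ref{cor}, \emph{every lattice of dimension at least three carries a finitely supported pair potential whose $N$-particle minimizers converge to a round ball}. For finitely supported $V$ the convex envelope of $\phi_V$ is piecewise linear. So $\sigma_V$ can differ from this envelope even for coercive $V$, that is, even under the condition suggested in \cite[Section 4.3]{DP}.

To prove (ii) we make the interface carry a tiling that computes its own surface tension. Arithmetic by Wang tiles goes back to Kari \cite{Kari}. Wang and Navascu\'es \cite{WN} used it to show that sets of marginals of planar translation-invariant measures can have curved boundaries. Here there are only two states and pair interactions, and the computation must remain exact when its rules can be broken at finite cost. For the last point we borrow the idea of higher-order sigma-delta quantization \cite{DD}.

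\subsection{Structure of the paper}
Section \ref{sec:gamma} proves Theorem \ref{main} and Corollary \ref{cor}. Section \ref{sec:plane} treats the plane. Section \ref{sec:code} encodes finite alphabets by pair potentials and proves Proposition \ref{undec}. Section \ref{sec:semi} proves Theorem \ref{shapes}(ii), and Section \ref{sec:final} lists what remains open.

\section{The $\Gamma$-limit}\label{sec:gamma}

We write $\sigma=\sigma_V$, $\W=\W_V$, and assume that $V$ is stable unless we say otherwise. The coarea formula $\F(f)=\int\F(\1_{\{f>t\}})\,dt$ then gives $\F(f)\ge0$ for all finitely supported $f$.

In the limits below, the rescaled contribution of the bonds $(x,x+v)$ to each error term is $O(|v||V(v)|)$. By dominated convergence it suffices to estimate errors for one $v$ at a time.

\subsection{The cell formula}

Let $g$ be piecewise affine, with finitely many gradients. For each gradient $\nu$ choose a periodic $\psi_\nu$, put $\bar\sigma(\nu)=\langle\en_{\ell_\nu+\psi_\nu}\rangle$, and define
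\begin{equation}\label{geps}
g_\e(x)=\e^{-1}g(\e x)+\psi_{\nabla g(\e x)}(x).
\end{equation}
Then $|\partial_vg_\e|\le C|v|$, and the bonds joining different pieces have vanishing density. Hence
\begin{equation}\label{weak}
\en_{g_\e}(\lfloor\cdot/\e\rfloor)\overset{*}{\rightharpoonup}\bar\sigma(\nabla g)\quad\text{in }L^\infty(\R^d).
\end{equation}
If $g$ has compact support we take $\psi_0=0$, and obtain $\e^d\F(g_\e)\to\int\bar\sigma(\nabla g)$.

\begin{lemma}
The function $\sigma$ is a seminorm.
\end{lemma}
\begin{proof}
It is even, positively homogeneous and at most $\phi_V$. Truncating a periodic $\psi$ to large cubes shows $\sigma(0)=0$. Every $\nu\neq0$ is a gradient of some compactly supported $g$, and $\int\bar\sigma(\nabla g)\ge0$ for all choices of correctors. So $\sigma(\nu)>-\infty$.

If $g-\ell_\nu$ is $\Z^d$-periodic, then $g_\e-\ell_\nu$ is periodic for suitable $\e\to0$. By \eqref{weak}, $\sigma(\nu)\le\int_{[0,1]^d}\sigma(\nabla g)$. Taking for $g$ fine laminates with two gradients, cut off near the boundary of the cube, gives convexity.
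\end{proof}

\subsection{Liminf inequality}

For $u_\e:\Z^d\to\{0,1\}$ put $\mu_\e(\varphi)=\e^{d-1}\sum_x\varphi(\e x)\en_{u_\e}(x)$.

\begin{proposition}\label{local}
Suppose $u_\e(\lfloor\cdot/\e\rfloor)\to\1_E$ in $L^1_{loc}$, with $E$ measurable. For every $p\in\W$ and every piecewise affine $\varphi\ge0$ with compact support,
\[
\liminf_{\e\to0}\mu_\e(\varphi)\ge-\int_Ep\cdot\nabla\varphi .
\]
\end{proposition}

\begin{proof}
Since $\W$ is the closed convex hull of the gradients of $\sigma$, we may assume $p=\nabla\sigma(\nu)$. Fix $h,\delta>0$. Let $g=\ell_\nu+h\varphi$, and choose correctors with $\bar\sigma\le\sigma+\delta$. With $u=u_\e$ put
\[
f^0=\ell_\nu+\psi_\nu,\qquad f^1=g_\e,\qquad f=(1-u)f^0+uf^1 .
\]
The function $f-f^0$ is supported in $\e^{-1}\operatorname{supp}\varphi$. Repeating it with a period of order $1/\e$ gives a competitor in \eqref{cell}. Therefore
\begin{equation}\label{compete}
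\e^d\sum_x(\en_f-\en_{f^0})\ge-C_\varphi\delta-o(1).
\end{equation}
We have $f^1-f^0=h\e^{-1}\varphi(\e\,\cdot)+O(1)$. Considering the four possible values of $(u(x),u(x+v))$, we find at every $x$
\[
|\partial_vf|=(1-u)|\partial_vf^0|+u|\partial_vf^1|+\frac h\e\varphi(\e x)|\partial_vu|+O(|v||\partial_vu|).
\]
The error vanishes unless the bond meets $\e^{-1}\operatorname{supp}\varphi$. Since $u_\e$ converges strongly, only $o(\e^{-d})$ such bonds have $\partial_vu\ne0$. By \eqref{weak} and the strong convergence again, the left side of \eqref{compete} equals
\[
\int_E\big(\bar\sigma(\nu+h\nabla\varphi)-\bar\sigma(\nu)\big)+h\mu_\e(\varphi)+o(1).
\]
Let $\e\to0$, then $\delta\to0$. Finally divide by $h$ and let $h\to0$.
\end{proof}

Now let $\e=N^{-1/d}$ and $u_\e=\1_{X_N}$, where $\#X_N=N$ and $E_N(X_N)\to E$ in $L^1_{loc}$. Fix $\xi\in C^1_c(\R^d;\W)$ and a piecewise affine cut-off $0\le\chi\le1$ that equals $1$ near $\operatorname{supp}\xi$. On a fine regular triangulation write $\chi=\sum_j\chi(x_j)\varphi_j$, with hat functions $\varphi_j$. Apply Proposition \ref{local} to $\varphi_j$ with $p=-\xi(x_j)$, sum, and refine the triangulation. This gives
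\begin{equation}\label{inner}
\liminf\mu_\e(\chi)\ge\int_E\operatorname{div}\xi .
\end{equation}
Moreover, since $\e^d\#X_N=1$,
\begin{equation}\label{outer}
\mu_\e(1-\chi)=\e^{d-1}\F\big((1-\chi(\e\,\cdot))u_\e\big)+O(\operatorname{Lip}\chi).
\end{equation}
The first term on the right is nonnegative, and $\operatorname{Lip}\chi$ can be arbitrarily small. Hence $\liminf\e^{d-1}\F(X_N)\ge P_\sigma(E)$.

\subsection{Limsup inequality}

Let $|E|=1$, $P_\sigma(E)<\infty$, and let $\delta>0$ be small. By mollifying, cutting off and interpolating, we find a compactly supported piecewise affine $g$ with
\[
\|g-\1_{(1-\delta)E}\|_{L^1}\le\delta^3,\qquad\int\sigma(\nabla g)\le P_\sigma(E)+\delta .
\]
With almost optimal correctors, $\e^d\F(g_\e)\le P_\sigma(E)+2\delta$ for $\e=N^{-1/d}$ small. All level sets of $g_\e$ have nonnegative energy. So for some $t\in(\delta,1-\delta)$ the set $X=\{\e g_\e>t\}$ satisfies
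\[
\e^{d-1}\F(X)\le\frac{P_\sigma(E)+2\delta}{1-2\delta},\qquad|E_N(X)\,\Delta\,(1-\delta)E|\le2\delta^2 .
\]
In particular $(1-C\delta)N\le\#X\le N$. We add the missing points as a nearly cubic cluster, at rescaled cost $O(\delta^{(d-1)/d})$. A diagonal argument completes the proof of Theorem \ref{main}(ii).

Suppose instead that $\F(Y)<0$ for a finite $Y$. Approximate $E$ by a finite union of cubes of volume $1-\delta$, and discretize it. Use half of the remaining points for widely separated copies of $Y$, and the rest for one cluster. The energy is at most $-c\delta N+C_\delta N^{(d-1)/d}$, so the $\Gamma$-limit is $-\infty$. In \eqref{cell}, large multiples of the indicator of a sparse periodic array of copies of $Y$ give $\sigma\equiv-\infty$. This proves (i).

\subsection{Periodic interfaces and half-spaces}

A {\bf periodic interface} is a function $u:\Z^d\to\{0,1\}$, together with a lattice $\Lambda\subset\Z^d$ of periods of rank $d-1$, such that $u$ has finite perimeter on $\Z^d/\Lambda$. For periodic interfaces all sums and counts are taken over $\Z^d/\Lambda$. The {\bf area vector} of $u$ is
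\[
\n(u)=-\Big(\sum_x\partial_lu(x)\Big)_{l=1}^d\in\Z^d .
\]
It vanishes if $u$ takes the same value far away on both sides of $\R\Lambda$. Otherwise it is normal to $\Lambda$, points towards the empty side, and has length equal to the covolume of $\Lambda$.

\begin{lemma}\label{periodic}
We have $\W=\{p:\ p\cdot\n(u)\le\F(u)\text{ for all periodic interfaces }u\}$.
\end{lemma}
\begin{proof}
Take $u_\e=u$ in Proposition \ref{local}. The limit set is a half-space with normal $\n(u)$, or is trivial. Also $\mu_\e(\varphi)$ tends to $\F(u)\int_{\R\Lambda}\varphi$ divided by the covolume of $\Lambda$. This gives $\F(u)\ge\sigma(\n(u))$.

Conversely, suppose that $p$ satisfies all the inequalities. Let $\nu\in\Z^d\setminus\{0\}$, let $\psi$ be $\rho\Z^d$-periodic, and put $f=\ell_\nu+\psi$. The functions $u_t=\1_{\{f<t\}}$ are periodic interfaces for $\Lambda=\rho\Z^d\cap\nu^\perp$. If $\tau>0$ generates $\ell_\nu(\rho\Z^d)$, the coarea formula gives
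\[
\rho^d\langle\en_f\rangle=\int_0^\tau\F(u_t)\,dt\ge\int_0^\tau p\cdot\n(u_t)\,dt=\rho^d\,p\cdot\nu .
\]
So $p\cdot\nu\le\sigma(\nu)$ for integer $\nu$, and hence for all $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $\nu\in\Z^d\setminus\{0\}$ and $H_\nu=\{x\cdot\nu<0\}$. Suppose that $H_\nu$ is a ground state. Adding a finite set far from $H_\nu$ shows that $V$ is stable. All sublevel sets of $\ell_\nu$ are translates of $H_\nu$, so by the coarea formula no finitely supported perturbation lowers the energy of $\ell_\nu$. Truncating periodic perturbations to large cubes gives $\sigma(\nu)=\phi_V(\nu)$.

Suppose next that a finite change lowers the energy of $H_\nu$. We may assume that $V$ is stable, by (i). Repeating the change along a sparse lattice in $\nu^\perp$ gives a periodic interface with $\F(u)<\phi_V(\n(u))$. Then $\sigma(\nu)<\phi_V(\nu)$ by Lemma \ref{periodic}.

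The first assertion now follows by continuity. On a cell of the arrangement $\phi_V$ is linear, and $\sigma\le\phi_V$ is convex. So equality at one interior point gives equality on the whole cell.
\end{proof}

\subsection{Convergence of minimizers}

\begin{proof}[Proof of Corollary \ref{cor}]
Coercivity makes $\sigma$ a norm. Put $\theta=\frac{d-1}d$, $\gamma_0=P_\sigma(|\W|^{-1/d}\W)$ and $\gamma=\liminf N^{-\theta}\inf_{\#X=N}\F(X)$. Then $\gamma>0$, and $\limsup N^{-\theta}\F(X_N)\le\gamma_0$ by Theorem \ref{main}.

The sets $E_N(X_N)$ have bounded perimeter. So any subsequence has a further subsequence that, after translations, converges locally to a set $E$ with $a=|E|\in(0,1]$. In \eqref{outer}, the level sets at heights in $(0,1)$ have at least $(1-a-o(1))N$ points. By \eqref{inner} and the Wulff inequality, along this subsequence
\[
\liminf N^{-\theta}\F(X_N)\ge P_\sigma(E)+\gamma(1-a)^\theta\ge\gamma_0a^\theta+\gamma(1-a)^\theta .
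\]
Starting from a subsequence that realizes $\gamma$, strict concavity gives $a=1$ and $\gamma=\gamma_0$. Then every subsequence gives $a=1$ and $P_\sigma(E)=\gamma_0$. The Wulff shape is the only minimizer up to translations \cite{Tay,FM}.
\end{proof}

\section{Planar Wulff shapes}\label{sec:plane}

We prove Theorem \ref{shapes}(i). The energy $\F-c\Per$ comes from a stable potential. By Lemma \ref{periodic}, $\F\ge c\Per$ therefore holds for periodic interfaces as well.

Put $G_p(u)=\F(u)-p\cdot\n(u)$ and fix $p_*\in\partial\W$. We show that every $p\notin\W$ near $p_*$ satisfies $G_p(u)<0$ for some $u$ with $|\n(u)|\le C$. Near $p_*$ the set $\W$ is then cut out by finitely many inequalities with integer normals, and the theorem follows by compactness.

\step{1}{Choice of an interface.} Every primitive lattice vector with direction close to that of $p_*$ has positive scalar product with the unit normals of $\W$ at $p_*$. After a unimodular change of variables, $e_2$ has this property. By compactness of the circle,
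\begin{equation}\label{cone}
c|\nu|\le\nu_2+C(\sigma(\nu)-p_*\cdot\nu)\qquad\text{for all }\nu .
\end{equation}
For $p$ near $p_*$ and every periodic interface, this implies
\begin{equation}\label{cone2}
\tfrac c2|\n(u)|\le\n_2(u)+CG_p(u).
\end{equation}
Let $p\notin\W$. Among the interfaces with $G_p<0$ choose one with least $\ell=\n_2>0$. Among those with its area vector, choose $u$ with least energy. This is possible because only finitely many energy values lie below any given bound. The period of $u$ is $(\ell,-\n_1)$, it equals $1$ far below and $0$ far above, and $|\n(u)|+\Per(u)\le C\ell$. It remains to bound $\ell$.

\step{2}{Cutting.} Moving weight from $v$ to $-v$, we may assume that $V$ is supported in $\{v_1\ge0,\ |v|\le R\}$, with $R$ a positive integer. The \emph{strip at $a$} is $\{a\le x_1\le a+R\}$. Let $\mis(a,b)$ be the least $\ell^1$ distance between the restrictions of $u$ to the strips at $a$ and $b$, over all vertical shifts. Let $G(a,b)$ be the contribution of the columns $a\le x_1<b$ to $G_p(u)$.

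Repeating these columns with the best shift gives a periodic interface $u^{ab}$ with $\n_2=b-a$ and
\[
|G_p(u^{ab})-G(a,b)|\le C\mis(a,b).
\]
By the minimality of $\ell$, we get $G(a,b)\ge-C\mis(a,b)$ whenever $0<b-a<\ell$. Every whole period contributes a negative amount. Completing $[a,b)$ to a union of periods, we obtain
\begin{equation}\label{cut}
G(a,b)\le C\mis(a,b)\qquad\text{for all }a<b .
\end{equation}
We also see that $\mis(a,b)\neq0$ for $0<b-a<\ell$. Otherwise both parts of a period would contribute nonnegatively.

A \emph{boundary site} is a site with a nearest neighbour of different value. Let $\Delta$ be the largest vertical extent of the boundary sites in one strip. A bound on $\Delta$ bounds the number of strip patterns, and hence bounds $\ell$. So suppose that $\Delta\to\infty$ along a sequence $p\to p_*$.

We have $\mis\le C\Delta$. By \eqref{cut}, and \eqref{cone2} applied to $u^{ab}$, any two boundary sites satisfy
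\begin{equation}\label{lip}
|x_2-y_2|\le C(|x_1-y_1|+\Delta).
\end{equation}

\step{3}{Density estimates.} No slab parallel to the period, of width $3R$ and free of boundary sites, can separate the boundary sites. Otherwise $u$ would split into two noninteracting parts, one with area vector zero, and deleting that part would lower the energy. Since $\Per(u)\le C\ell$, it follows that $\Delta\le C\ell$.

Fix a centre and $r\le\ell/4$. Let $Y_r$ be the set of occupied sites in the square of radius $r$, and put $v(r)=\#Y_r$. Removing $Y_r$ periodically does not lower the energy. Hence
\[
c\sqrt{v(r)}\le c'\Per(\1_{Y_r})\le\F(Y_r)\le C\big(v(r+R)-v(r)\big).
\]
So the perimeter in the square is $O(r)$, and $v(r)\ge cr^2$ if the centre is a boundary site. The same holds for the empty sites.

\step{4}{Blow-down.} Translate and rescale by $\e=1/\Delta$. Along a subsequence, $u$ converges to a set $E$ of locally finite perimeter such that $(0,0)$ and $(0,1)$ belong to $\operatorname{supp}D\1_E$. The rescaled densities of $G_p$ converge weakly to a measure $\gamma$. By Proposition \ref{local},
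\[
\gamma\ge\gamma_0:=(\sigma(\nu_E)-p_*\cdot\nu_E)\,\mathcal H^1\llcorner\partial^*E\ge0 .
\]
By \eqref{lip} no mass escapes vertically. By Fubini's theorem we may assume that the strips converge to the vertical sections $E_a$ for almost every $a$. Thus \eqref{cut} gives, for almost all $a<b$,
\[
\gamma_0((a,b)\times\R)\le C\inf_t|E_a\,\Delta\,(E_b+t)|\le C .
\]
By \eqref{cone}, the negative part of $(\nu_E)_2$ is integrable on $\partial^*E$. So $E_a$ is a half-line for all $a$ outside a set of finite measure. Choosing such $a\to-\infty$ and $b\to+\infty$ gives $\gamma_0=0$. Then \eqref{cone} shows $(\nu_E)_2\ge c$ almost everywhere, so $E$ is the subgraph of a Lipschitz function. Its boundary cannot contain both $(0,0)$ and $(0,1)$, a contradiction.\qed

\section{Encoding finite alphabets by pair potentials}\label{sec:code}

From now on $d\ge3$ and $u$ is a periodic interface. A {\bf pair energy} is a finite linear combination of the quantities $\|\partial_vu\|_1$, that is, $\F$ for a finitely supported potential. We call $e_d$ vertical, call the vertical lattice lines columns, and write $x+t$ for $x+te_d$.

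\subsection{Molecules}

Let $\A$ be a finite alphabet, $*$ an extra symbol, and $q>24\,\#\A$ an odd integer. Choose disjoint sets $S_b\subset\{1,\dots,\eta\}$, $b\in\A\cup\{*\}$, each a complete system of residues modulo $q$. We choose them so that each element of their union exceeds eight times the preceding one. An integer relation among these elements is then trivial if the absolute values of its coefficients sum to at most $8$. Put $\mathcal D=\bigcup_b(S_b-S_b)$.

\begin{lemma}\label{codes}\leavevmode
\begin{itemize}
\item[(a)] A set of $q$ integers with all differences in $\mathcal D$ has the form $y+oS_b$, for unique $y\in\Z$, $o=\pm1$ and $b$.
\item[(b)] Fix $t\in\Z$, signs $o,o'$ and four symbols. Consider the equation
\[
t+o's'-os=r'-r,\qquad r\in S_a,\ r'\in S_b,\ r\ne r',\ s\in S_{a'},\ s'\in S_{b'} .
\]
It has at most $24q$ solutions if $t\ne0$, and none if $|t|>3\eta$. If $t=0$, every solution has either $o=o'=1$ and $(s,s')=(r,r')$, or $o=o'=-1$ and $(s,s')=(r',r)$.
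\end{itemize}
\end{lemma}
\begin{proof}
(a) Translate the set so that it contains $0$. Its other elements are differences $s-s'$, and any two of them share the first term or the second term. So all of them share the first term, or all share the second. The set is then $s-S_b$ or $S_b-s'$. Uniqueness follows from the absence of short relations.

(b) The number $t$ determines $r'-r+os-o's'$ as a formal combination. If $t\ne0$, at most one pair of terms cancels. For each of the at most $24$ arrangements of the terms there are at most $q$ choices for that pair. If $t=0$, all terms cancel.
\end{proof}

Define the {\bf charge} $\ch(x)=u(x+\frac{q+1}2)-u(x-\frac{q-1}2)$. In each residue class modulo $q$ of a column, the nonzero charges alternate in sign. For every $w\in\Z^d$,
\[
\sum_x\ch(x)\ch(x+w)=\tfrac12\|\partial_{w+qe_d}u\|_1+\tfrac12\|\partial_{w-qe_d}u\|_1-\|\partial_wu\|_1
\]
is a pair energy. A {\bf kink} of type $b$ is a set $y+oS_b$ on which $\ch$ is constantly $1$ or constantly $-1$.

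Fix $L\in4q\Z$ with $L\ge100\eta$, and an integer $m\ge100L$. Each letter $a$ comes with two phases $\beta^-(a),\beta^+(a)\in\{0,1\}$. It is \emph{charged} if they differ and \emph{neutral} otherwise. We assume that some letter is charged.

Put $\epsilon_a=1-2\beta^-(a)$. The standard {\bf molecule} with letter $a$ and anchor $0$ is the column pattern equal to $\beta^-(a)$ below and $\beta^+(a)$ above, with
\[
\ch=\epsilon_a\1_{S_a}\quad(a\text{ charged}),\qquad\ch=\epsilon_a(\1_{S_a}-\1_{5L/4+S_*})\quad(a\text{ neutral}).
\]
Pair energies have two symmetries. The map $u\mapsto1-u(e_d-\cdot)$ reflects $\ch$ and preserves $\n$. The map $u\mapsto1-u$ changes the signs of $\ch$ and $\n$. Apply the first if $o=-1$ and the second if $\varsigma=-1$, and then translate by $y$. This defines the molecule $(y,a,o,\varsigma)$ with anchor $y$.

We call $u$ {\bf molecular} if each column is a succession of molecules, and charges of distinct molecules in a column are at distance at least $m-3L$. Two anchors in a column are then at least $m-4L$ apart.

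\begin{lemma}\label{molecules}
There is a pair energy $\F_0$ that vanishes on molecular interfaces, such that every periodic interface $u$ can be made molecular by changing at most $\F_0(u)$ sites.
\end{lemma}

\begin{proof}
A \emph{rule} is a translation-invariant local condition that the constant configurations satisfy. Call a rule $\mathsf P$ \emph{enforceable} if some pair energy $\F_{\mathsf P}$ is comparable to the number $D_{\mathsf P}$ of sites at which it fails.

Let $\mathsf P$ be enforceable, and let $g$ be an integer-valued local function of $u$ that vanishes on constants. Suppose that $g(x)\ge0$ whenever $\mathsf P$ holds in a fixed neighbourhood of $x$, and that $\sum g=\G+O(D_{\mathsf P})$ for a pair energy $\G$. Then $\G+M\F_{\mathsf P}$, with $M$ large, enforces ``$\mathsf P$ and $g=0$''. We apply this observation repeatedly, starting from the empty rule.

\step{1}{Separation.} Take
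\[
g(x)=\sum_{0\le j<L/q}|\ch(x+jq)|-\Big|\sum_{0\le j<L/q}\ch(x+jq)\Big|.
\]
Its sum is $\frac Lq\|\partial_{qe_d}u\|_1-\|\partial_{Le_d}u\|_1$. Since signs alternate, this enforces that charges in one residue class are at least $L$ apart.

\step{2}{Kinks.} Take $g(x)=q\ch(x)^2-\ch(x)\sum_{t\in\mathcal D}\ch(x+t)$. By Step 1, $x+\mathcal D$ contains at most one charge of each class, so $g\ge0$. Where $g$ vanishes, each charge $x$ has in $x+\mathcal D$ one charge of its own sign in every class. By Step 1, each of these $q$ charges selects the same set. By Lemma \ref{codes}(a) the charges are thus partitioned into kinks. Consecutive kinks have opposite signs, and nonconsecutive kinks are more than $3L/2$ apart.

\step{3}{Pairs of kinks.} Let $\mathcal D'$ be the union of the sets $5L/4+S_*-S_a$ over neutral $a$. For each $t\in(\eta,3L/2]\setminus\mathcal D'$ take $g(x)=-\ch(x)\ch(x+t)$, which is nonnegative by Step 2. Two kinks at distance at most $3L/2$ now have all their $q^2$ mutual distances in $\mathcal D'$. Since $q^2>24q\,\#\A$, Lemma \ref{codes}(b) shows that they form a neutral molecule. No kink belongs to two such pairs, because its type and orientation determine whether it is the lower or the upper one.

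\step{4}{Unpaired kinks.} Kinks of type $b$ are counted by $\sum\ch(x)\ch(x+t)$, for any nonzero $t\in S_b-S_b$. Neutral molecules with letter $a$ are counted by $-\sum\ch(x)\ch(x+t)$, for any $t\in5L/4+S_*-S_a$. So the number of unpaired kinks of type $*$ or of neutral type is a pair energy, up to $O(D_{\mathsf P})$. We forbid these kinks.

\step{5}{Gaps.} For the integers $t\in(3L/2,m-3L)$, in increasing order, take $g(x)=-\ch(x)\ch(x+t)$. Once the smaller distances have been excluded, two charges at distance $t$ are the facing extreme charges of consecutive molecules. They have opposite signs, so $g\ge0$.

\medskip
The resulting rule holds everywhere exactly when $u$ is molecular. In general, surround each failure site by a long vertical interval of fixed length, and merge overlapping intervals. Move the endpoints slightly inwards, so that they lie far from all molecules. Inside each interval replace $u$ by a constant or by one charged molecule, according to the phases at the two ends. A column that is entirely covered is made constant. This changes $O(D_{\mathsf P})$ sites, so a multiple of $\F_{\mathsf P}$ serves as $\F_0$.
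\end{proof}

By Step 4, on molecular interfaces the number $N_a$ of molecules with letter $a$ is a pair energy.

\subsection{Links between molecules}

Suppose now that each letter has a set of \emph{required} directions among $\pm e_1,\dots,\pm e_d$, and that charged letters require all horizontal directions. Suppose also that we are given relations $a\to_vb$, equivalent to $b\to_{-v}a$, which can hold only if $a$ requires $v$. Put $A=\operatorname{diag}(1,\dots,1,m)$.

A {\bf link} is a pair of molecules $(y,a,o,\varsigma)$ and $(y+oAv,b,o,\varsigma)$ with $a\to_vb$. A molecule is {\bf satisfied} if it has a link in every required direction. It is {\bf crowded} if, for some direction $v$ that it does not require, $u$ is not identically equal on $y+oAv+[-5L,5L]$ to the phase of the molecule on that side.

Let $D$ and $Q$ be the numbers of unsatisfied and of crowded molecules. Let $\bar u$ be obtained from $u$ by deleting the neutral molecules and replacing each charged one by a jump across the bond $(y,y+1)$.

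\begin{lemma}\label{links}
There are pair energies $\F_1,\F_2$ such that, on molecular interfaces,
\[
D-\frac Cq(D+Q)\le\F_1\le C(D+Q),\qquad\Big|\F_2-\frac1m\sum_{l<d}\|\partial_l\bar u\|_1\Big|\le\frac{CL}m(D+Q).
\]
The constant $C$ depends only on $d$ and $\#\A$.
\end{lemma}

\begin{proof}
For $v\in\{e_1,\dots,e_d\}$ and $a\to_vb$, put $T=(S_b-S_a)\setminus\{0\}$ and
\[
\Phi_{a,b,v}=\frac{\epsilon_a\epsilon_b}{\#T}\sum_{t\in T}\sum_x\ch(x)\ch(x+Av+t).
\]
We evaluate this by Lemma \ref{codes}(b). A link of type $(a,b,v)$, of either orientation, contributes $1$, and other links contribute $0$. A pair that would be such a link, except that its signs $\varsigma$ differ, contributes $-1$. Both of its molecules are unsatisfied.

Every other pair of molecules contributes $O(1/q)$. It contributes $0$ unless the anchors differ by $Av+t$ with $|t|\le3L$. In that case, not being linked, both molecules are unsatisfied or crowded.

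Let $\F_1$ be the total number of requirements, which is a combination of the $N_a$, minus $2\sum\Phi_{a,b,v}$. Each link meets exactly two requirements, so the first estimate follows. We also see that $\Phi_{a,b,v}$ counts the links of its type up to $O(D+Q)$.

The functions $u$ and $\bar u$ agree except within vertical distance $2L$ of the anchors. Consider the difference $\sum_{l<d}(\|\partial_lu\|_1-\|\partial_l\bar u\|_1)$. A horizontal link contributes an amount $O(L)$ that depends only on its type. A nonrequired horizontal direction of an uncrowded molecule contributes an amount $O(L)$ that depends only on its letter. The remaining contributions total $O(L(D+Q))$. We obtain $\F_2$ by subtracting the corresponding combination of the $\Phi_{a,b,v}$ and $N_a$ from $\sum_{l<d}\|\partial_lu\|_1$, and dividing by $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{undec}]
Given a set of Wang tiles, let the tiles be the letters, all with $\beta^-=1$ and $\beta^+=0$. Require exactly the horizontal directions. Let $\to_v$ be the matching relation in the directions $e_1,e_2$, and equality in the other horizontal directions. There are no vertical links and no nonrequired horizontal directions, so the terms in $Q$ do not arise in Lemma \ref{links}.

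For $q$ and $m/L$ large, $\F_1+\F_2$ is comparable to $D+\frac1m\sum_{l<d}\|\partial_l\bar u\|_1$ on molecular interfaces. By Lemma \ref{molecules}, $\F=\F_1+\F_2+M\F_0$ is stable for $M$ large. All constants can be computed from the tiles, and all coefficients can be taken rational.

If the tiles do not tile the plane, they do not tile some square. Every molecule is then within bounded distance of an unsatisfied one. So $\F$ is coercive and $\sigma$ is a norm.

If they tile the plane, take a horizontal layer of molecules that is correctly linked over a cube of side $\rho$, and repeat it periodically. It has $\F=O(\rho^{d-2})$ and $\n=\rho^{d-1}e_d$, so $\sigma(e_d)=0$. Berger's theorem \cite{Ber} says that no algorithm decides whether a given set of Wang tiles tiles the plane.
\end{proof}

\section{Semialgebraic Wulff shapes}\label{sec:semi}

\subsection{Tilings with prescribed averages}\label{ssec:tilings}

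We first put semialgebraic sets in a normal form. Every compact set that is semialgebraic over $\Q$ is a coordinate projection of a set
\[
Y=\{z:\ P_l(z)=0\ \text{ for all }l\},
\]
where the $P_l$ are finitely many integer polynomials of degree at most two, one of which is $|z|^2-B_0$.

Indeed, by the finiteness theorem \cite[Theorem 2.7.2]{BCR} the set is a finite union of sets defined by non-strict polynomial inequalities with real algebraic coefficients. Treat each coefficient as a new variable, fixed by an integer equation and two rational inequalities. Replace each inequality $g\ge0$ by $g=y^2$, and unions by products of sums of squares. Lower the degree by introducing variables for products. The points of the original set have lifts of bounded norm, so one more variable gives the equation of the sphere.

By the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}, there is an integer $\kappa\ge1$ such that
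\begin{equation}\label{loj}
\operatorname{dist}(z,Y)^\kappa\le C\max_l|P_l(z)|\qquad\text{whenever }\max_l|P_l(z)|\le1 .
\end{equation}
Fix an integer $k\ge(d+2)\kappa$. Choose bi-affine integer polynomials $\hat P_l$ with $\hat P_l(z,z)=P_l(z)$.

Let $n=d-1\ge2$. On $\Z^n$ we consider integer vector fields $\alpha^1,\dots,\alpha^n$ and auxiliary integer fields $b_{G,j}$, subject to two local rules.
\begin{itemize}
\item[(R1)] $\partial_l\alpha^j=0$ for $l\ne j$.
\item[(R2)] $G=\sum_j\partial_j^kb_{G,j}$, whenever $G$ is a component of some $\alpha^l-\alpha^1$ or one of the functions $\hat P_l(\alpha^1,\alpha^2)$.
\end{itemize}

\begin{lemma}\label{exist}
There is $B\ge1$ such that, for every $z\in Y$, the rules have a solution on $\Z^n$ that is bounded by $B$ and satisfies $\alpha^j=z+(\partial^k\theta)(x_j)$ with $|\theta|_\infty\le1$.
\end{lemma}
\begin{proof}
Let $\theta(t)=\lfloor z\binom tk\rfloor-z\binom tk$, componentwise. Then $\alpha^j$ is integer-valued and (R1) holds. Each $G$ is an integer-valued function of two variables, say $x_1,x_2$. Since $\hat P_l(z,z)=0$, it has the form $\partial_1^kb_1+\partial_2^kb_2$ with bounded real $b_1,b_2$.

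To round these, choose an integer-valued $b_0$ with $\partial_1^kb_0=G$. Then $\partial_1^k(b_0-b_1)=\partial_2^kb_2$. By repeated summation there is a real $\psi$ with $\partial_2^k\psi=b_0-b_1$ and $\partial_1^k\psi=b_2$. The integer fields $b_0-\partial_2^k\lfloor\psi\rfloor$ and $\partial_1^k\lfloor\psi\rfloor$ satisfy (R2), and they are within $2^k$ of $b_1$ and $b_2$.
\end{proof}

For $r=1,2,4,\dots$ let $\zeta_r$ be the $k$-fold convolution power of the probability kernel $(r-|t|)_+/r^2$ on $\Z$. Then $\zeta_1=\delta_0$ and $\|\partial^l\zeta_r\|_1\le Cr^{-l}$ for $l\le k$. These kernels are even. So $\zeta_r-\zeta_{2r}=\partial\vartheta_r$, with $\vartheta_r$ supported in $[-Cr,Cr]$ and
\[
\textstyle\sum\vartheta_r=0,\qquad\|\vartheta_r\|_1\le Cr,\qquad\|\partial^k\vartheta_r\|_1\le Cr^{1-k}.
\]
Convolving in the variable $x_j$, put $z^j_r=\zeta_r*\alpha^j$ and $\gamma_r^j=\vartheta_r*\alpha^j$. Then
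\begin{equation}\label{tele}
\alpha^j=z_r^j+\sum_{r'<r}\partial_j\gamma_{r'}^j ,
\end{equation}
where $r'$ runs over powers of two.

\begin{lemma}\label{average}
Suppose that fields bounded by $B$ satisfy the rules on a cube of radius $C_0r$, where $C_0$ is a large constant. Then there is $z\in Y$ such that, on the concentric cube of radius $r$ and for all $j$,
\[
|z_r^j-z|\le Cr^{-d-1},\qquad|\gamma_r^j|\le Cr^{-d-1}.
\]
In particular, the sums of $\alpha^j-z$ along segments of direction $e_j$ in this cube are bounded independently of $r$.
\end{lemma}
\begin{proof}
Convolve (R2) with $\zeta_r$ in every variable. By (R1), $z_r^j-z_r^1$ and $\hat P_l(z_r^1,z_r^2)$ are $O(r^{-k})$. Each $z^j_r$ depends on $x_j$ alone and $n\ge2$. So all the values of all the $z_r^j$ on the cube are within $O(r^{-k})$ of each other. Now \eqref{loj} gives the first estimate.

Next take $l\ne j$. Convolve $\alpha^j-\alpha^l$ with $\vartheta_r$ in $x_j$ and with $\zeta_r$ in the other variables. The result is $\gamma_r^j$, because $\sum\vartheta_r=0$, and it is $O(r^{1-k})$ by (R2). The last assertion follows from \eqref{tele}.
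\end{proof}

\subsection{Proof of Theorem \ref{shapes}(ii)}

For each $i\in\{1,\dots,d\}$ consider the points $\nu\in Z$ with $|\nu_i|=\max_l|\nu_l|$. To such a point associate the slopes $\xi_j=-\nu_j/\nu_i$, $j\ne i$, and the values at $\nu$ of the monomials of $F$, divided by $|\nu_i|$. These data form a compact set that is semialgebraic over $\Q$. If it is not empty, lift it to a set $Y_i$ as in Section \ref{ssec:tilings}; we call $i$ a \emph{chart}. On $Y_i$ we have the affine functions
\[
\nu(z)=e_i-\sum_{j\ne i}\xi_j(z)e_j=\frac\nu{\nu_i},\qquad\lambda(z)=\frac{F(\nu)}{|\nu_i|}\ge\lambda_0>0 .
\]
With this notation,
\begin{equation}\label{K}
K=\{p:\ |p\cdot\nu(z)|\le\lambda(z)\ \text{ for all charts $i$ and all }z\in Y_i\}.
\end{equation}
In chart $i$ the variables of $\Z^n$ are the $x_j$ with $j\ne i$, and we write $x'=(x_j)_{j\ne i}$. We use the same $k$ and $B$ for all charts.

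\step{1}{Letters and sheets.} A solution of the rules defines a height function by $\partial_jh=\xi_j(\alpha^j)$. This is consistent by (R1). The \emph{level} of $x\in\Z^d$ is $t(x)=x_i-h(x')$, and its phase is $1$ exactly when $t(x)<0$. Levels of neighbouring points differ by at most $B$.

A \emph{tile} $\tau$ is a chart together with the restriction to $\{-1,\dots,k\}^n$ of a solution bounded by $B$. A \emph{letter} is a pair $(\tau,t)$ with $-H\le t<H$. A letter determines the levels $t_v$ of its neighbours in the directions $v=\pm e_l$. We make the following definitions.
\begin{itemize}
\item $\beta^+=\1_{t<0}$ and $\beta^-=\1_{t_{-e_d}<0}$.
\item The direction $v$ is required if $-H\le t_v<H$.
\item $(\tau,t)\to_v(\tau',t_v)$ if $\tau'=\tau$, when $v=\pm e_i$. For the other $v$ we ask instead that the tiles have the same chart and agree on the overlap of their windows.
\end{itemize}

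To fix $H$, note that Lemma \ref{average} gives a constant $C_1$, depending only on the tiles, such that
\begin{equation}\label{flat}
|t(x+w)-t(x)-w\cdot\nu(z)|\le C_1
\end{equation}
whenever $x$ and $x+w$ lie over the smaller cube of that lemma. Choose $T$ with $T\lambda_0/2\ge C_1+d+1$. For $p\in K$ let $w_p$ be a lattice point nearest to $Tp$. Choose an integer $W\ge\max_p|w_p|_1$ and put $H=B(W+3)$. Letters with a nonrequired direction are then neutral.

The alphabet is now fixed, and we apply Section \ref{sec:code} to it. In Steps 1--4, $u$ is molecular, $p\in K$, and constants do not depend on $u,p,q,L,m$. Distances are measured after applying $A^{-1}$, so a ball of radius $r\ge1$ contains $O(r^d)$ molecules.

A {\bf core} is a molecule of level $0$. Let $\Sigma_r$ be the set of cores with no unsatisfied molecule within distance $C_2r$, where $C_2$ is large. All but $O(r^dD)$ cores belong to $\Sigma_r$.

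Let $y\in\Sigma_r$, and suppose by symmetry that $o=\varsigma=1$. The links in the directions $\pm e_i$ give a stack of $2H$ molecules with the same tile. A link in direction $e_j$ leads to the next stack, whose core is
\[
T_jy=y+A\big(e_j+\xi_j(\alpha^j(0))e_i\big).
\]
The maps $T_j$ commute by (R1), since a molecule is determined by its anchor. So the tiles form a solution of the rules on a cube of radius $C_0r$, and there is a molecule at $y+Ax$ for every $x$ over this cube with $-H\le t(x)<H$. We call these molecules the {\bf sheet} through $y$. Any one of them determines the sheet locally.

The \emph{cell} of $x$ is $y+Ax+\{1,\dots,m\}$. If $|t(x)|<H-B$, the cell lies between two linked molecules, it contains no other anchor, and $\bar u$ equals the phase of $x$ on it. For general $o,\varsigma$ the picture is transformed by the two symmetries. The phase is then $1$ exactly where the \emph{signed level} $o\varsigma(t+\frac12)$ is negative.

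\step{2}{The area vector.} To $y\in\Sigma_1$ we assign some of the faces between cells of different phase. These are the face between levels $-1$ and $0$ in its own stack and, for each $j\ne i$, the $|\xi_j(\alpha^j(0))|$ faces between its stack and that of $T_jy$. A face orthogonal to $e_d$ is a charged molecule. Any other face consists of $m$ horizontal bonds across which $\bar u$ jumps.

Distinct cores receive disjoint faces, and all but $O(D)$ charged molecules are assigned. Call a horizontal bond \emph{loose} if $\bar u$ jumps across it and it lies in no assigned face. Let $mU$ be the number of loose bonds.

Put $\tilde\n=\frac1mA\,\n(u)$ and $\nu(\tau)=e_i-\sum_j\xi_j(\alpha^j(0))e_j$. Since $\n(u)=\n(\bar u)$,
\begin{equation}\label{area}
\tilde\n=\sum_{y\in\Sigma_1}\varsigma_y\,\nu(\tau_y)+O(D+U).
\end{equation}
The number of assigned faces not orthogonal to $e_d$ depends only on the tile of the core. Subtracting a combination of the $N_a$ from $\F_2$, we thus get a pair energy
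\begin{equation}\label{F2}
\F_2'=U+O(D)+O(LQ/m).
\end{equation}
Let $\lambda(\tau)$ be the value of $\lambda$ at $\alpha^j(0)$, for the first $j\neq i$. Then $\F_3=\sum_{\text{cores}}\lambda(\tau_y)$ is also a pair energy.

\step{3}{Summing over scales.} For $y\in\Sigma_1$ let $r(y)$ be the largest power of two $r$ with $y\in\Sigma_r$. Let $z_y\in Y_i$ be the point given by Lemma \ref{average} at that scale. If $D=0$ then $r(y)=\infty$, and we let $z_y$ be the limit of the averages. We claim that
\begin{equation}\label{scales}
\sum_{y\in\Sigma_1}(\alpha^j(y)-z_y)=O(D),
\end{equation}
where the sum is restricted to any one chart and one value of $(o,\varsigma)$. By \eqref{tele} the sum equals
\[
\sum_{y\in\Sigma_1}\big(z^j_{r(y)}(y)-z_y\big)+\sum_r\sum_{y\in\Sigma_{2r}}\big(\gamma^j_r(T_jy)-\gamma_r^j(y)\big).
\]
There are $O(r^dD)$ cores with $r(y)=r$, and each contributes $O(r^{-d-1})$ to the first sum. The map $T_j$ is injective, and the symmetric difference of $T_j\Sigma_{2r}$ and $\Sigma_{2r}$ lies in $\Sigma_r\setminus\Sigma_{4r}$. So after cancellation the inner sum in the second term also has $O(r^dD)$ terms of size $O(r^{-d-1})$. Summing over the powers of two proves \eqref{scales}.

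Call $y\in\Sigma_1$ {\bf bad} if $\varsigma_y\,p\cdot\nu(z_y)<\lambda_0/2$, and let $N_{\rm bad}$ be the number of bad cores. By \eqref{K}, $\lambda(z_y)-\varsigma_y\,p\cdot\nu(z_y)$ is nonnegative for all $y$, and it is at least $\lambda_0/2$ for bad $y$. Now \eqref{area} and \eqref{scales} give
\begin{equation}\label{F3}
\F_3-p\cdot\tilde\n\ge\tfrac12\lambda_0N_{\rm bad}-C(D+U).
\end{equation}

\step{4}{Crowded molecules.} We claim that
\begin{equation}\label{crowd}
Q\le C(D+U+N_{\rm bad}).
\end{equation}
The reason is that two nearby sheets cannot both face in the direction $p$.

Fix constants $\rho_0\gg r_0\gg HW$. Let $y$ be a molecule, and suppose that within distance $\rho_0$ of $y$ there are no unsatisfied molecules, no bad cores, and fewer than $m$ loose bonds. It suffices to show that $y$ is not crowded.

Choose a translate $\Omega$ of $A\Z^d$ whose heights are not those of any of these loose bonds. Put $w=w_p$. The sheets near $y$ extend over cubes of radius $r_0$. By \eqref{flat} and the choice of $T$, translation by $Aw$ increases the signed level of each of them by at least $1$.

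First, $\bar u(x+Aw)\le\bar u(x)$ for $x\in\Omega$ near $y$. Indeed, if the two values differ, a shortest path in $\Omega$ between the two points crosses an assigned face. Both points then have level at most $B(W+1)$ in absolute value for the sheet of that face. So their phases are given by its signed level, which increases.

Next let $\mathcal S$ be the sheet of $y$. Let $\mathcal S'$ be the sheet of any molecule within distance $3$ of $y$. Follow a line $x+\Z Aw$, starting at a point $x\in\Omega$ next to $y$. The signed level of each of the two sheets changes sign within $O(BH)$ steps, forwards or backwards. At such a step $\bar u$ drops from $1$ to $0$. By monotonicity it is the same step for both sheets. So one site lies in a cell of $\mathcal S$ and in a cell of $\mathcal S'$, each bounded by consecutive molecules of its column. The two sheets share these molecules, and hence coincide near $y$.

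Thus every molecule within distance $3$ of $y$ belongs to $\mathcal S$. If $y$ does not require $v$, there is no molecule at $y+oAv$, and $\bar u$ is constant on the two cells adjacent to that point. Also $u=\bar u$ on $y+oAv+[-5L,5L]$. If $v$ is vertical, this constant is the phase of $y$.

If $v$ is horizontal and the constant were not the phase of $y$, then $\bar u$ would jump across a horizontal bond of $\Omega$ next to $y$. This bond is not loose, so it lies in an assigned face. But such a face has molecules at both of its ends in both columns, so there would be one at $y+oAv$. Hence $y$ is not crowded, and \eqref{crowd} follows.

\step{5}{Lower bound.} Let $\G=M_1\F_1+M_2\F_2'+\F_3$. By Lemma \ref{links}, \eqref{F2} and \eqref{F3}, on molecular interfaces
\begin{align*}
\G-p\cdot\tilde\n\ge{}&(M_1-CM_2-C)D+(M_2-C)U+\tfrac12\lambda_0N_{\rm bad}\\
&-C\Big(\frac{M_1}q+\frac{M_2L}m\Big)(D+Q).
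\end{align*}
Choose $M_2$ large, then $M_1$, then $q$. Next fix $\eta$ and $L$, and finally choose $m$ large. By \eqref{crowd},
\[
\G-p\cdot\tilde\n\ge c(D+U+N_{\rm bad})\qquad\text{for all }p\in K .
\]
For $p=0$ every element of $\Sigma_1$ is bad. The right side then controls $U$ and the number of molecules, and hence $\Per(u)$.

Changing one site changes $\G$ and $\Per$ by a bounded amount, and does not change $\n$. Put $\F=\G+M_0\F_0$ with $M_0$ large. By Lemma \ref{molecules}, all periodic interfaces satisfy $\F\ge p\cdot\tilde\n$ for $p\in K$, and $\F\ge c\Per$. So $\F$ is coercive, and its Wulff shape $\W$ contains $\frac1mAK$ by Lemma \ref{periodic}.

\step{6}{Upper bound.} Let $z\in Y_i$, and build the complete sheet of the solution from Lemma \ref{exist}. Its height function is within bounded distance of $\sum_j\xi_j(z)x_j$. Restrict the configuration to the region over $[0,\rho)^n$, and repeat it with the periods $A(\rho e_j+\lfloor\rho\xi_j(z)\rfloor e_i)$, $j\ne i$. Repair the columns along the seams as in Lemma \ref{molecules}.

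This gives a molecular interface with $D+Q+U=O(\rho^{n-1})$. Therefore
\[
\F=\rho^n\lambda(z)+O(\rho^{n-1}),\qquad\tilde\n=\rho^n\nu(z)+O(\rho^{n-1}).
\]
Let $\rho\to\infty$ and use Lemma \ref{periodic}, together with the symmetry of $\W$. If $\frac1mAp\in\W$, we get $|p\cdot\nu(z)|\le\lambda(z)$. By \eqref{K}, $\W=\frac1mAK$.

\step{7}{Removing the dilation.} Let $A'=mA^{-1}=\operatorname{diag}(m,\dots,m,1)$. Put $u_b(x)=u(A'x+b)$, where $b$ runs over representatives of $\Z^d/A'\Z^d$. Passing to a sublattice of periods, we may assume $\Lambda\subset A'\Z^d$. Define the pair energy
\[
\F'(u)=\sum_b\F(u_b)+\sum_{l<d}\big(m\|\partial_lu\|_1-\|\partial_{me_l}u\|_1\big).
\]
The terms of the second sum are nonnegative. The first sum controls $\|\partial_du\|_1$ and all the $\|\partial_{me_l}u\|_1$, so $\F'$ is coercive.

We have $\sum_b\n(u_b)=A'\n(u)$. By Lemma \ref{periodic}, the Wulff shape of $\F'$ contains $A'\W$. Conversely, stretch any periodic interface by the factor $m$ in the horizontal directions. Then the second sum vanishes and all the $u_b$ equal the given interface, which yields the reverse inclusion. So the Wulff shape of $\F'$ is $A'\W=K$.\qed

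\section{Final remarks}\label{sec:final}

\subsection{The class of all Wulff shapes}
In dimension $d\ge3$, Theorem \ref{shapes}(ii) gives a large class of Wulff shapes but not a complete description. We also do not know whether every centrally symmetric convex body arises from a signed potential of infinite range. Our potential for the ball has very large range, and it would be interesting to find a simple one.

\subsection{Quasicrystals}
We have treated lattices only. The signed version of the theorem for multigrid tilings in \cite{DP} is not addressed here. Proposition \ref{local} uses only the coarea formula and bounded, almost optimal correctors, so its proof may be useful in that setting.

\end{document}
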